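\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\d{\delta}
\def\D{\mathbb D}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\R{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Exact asymptotics of the Kobayashi distance]
{Exact asymptotics of the Kobayashi distance near strongly pseudoconvex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov and Thomas determined $\sinh k_D$ up to multiplicative constants near a
$\mathcal C^2$-smooth strongly pseudoconvex point. We give an explicit function whose
ratio to $\sinh k_D$ tends to $1$, and find the sharp rate of convergence. We also settle
the $\mathcal C^{1,1}$-smooth case. There their two-sided estimate holds for the Lempert
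function exactly at the strongly pseudoconvex points, while it can fail at such points for
the Kobayashi distance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations.}
Seen at a small scale, a strongly pseudoconvex boundary resembles a sphere. For the
Kobayashi metric this has a precise meaning: its leading term is given by the Levi form
\cite{Gr,Ma}. The Kobayashi distance is harder to handle. The two points may lie at very
different depths, so that a curve joining them crosses many scales, and errors which are
small at each scale may add up. The estimates in \cite{BB,KNO,NT} therefore contain
unspecified constants. One would like to remove these constants, and to know how much
smoothness the estimates really require.

\subsection{Overview.}
Theorem \ref{main} removes the constants at all $\mathcal C^2$-smooth strongly
pseudoconvex points, with no restriction on the relative position of the two points.
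Its error term cannot be improved for any modulus of continuity of the second derivatives
(Proposition \ref{rate}). Theorems \ref{lip} and \ref{ex} describe what remains true, and
what does not, when the second derivatives are only bounded. The proofs use explicit
discs and functions rather than the theory of complex geodesics.

\subsection{Definitions and notations.}
Let $D$ be a domain in $\C^n$, $n\ge2$, possibly unbounded, and let $p\in\partial D$ be at
least $\mathcal C^{1,1}$-smooth. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not
depend on the points $z,w\in D$, which are taken distinct and near $p$. Throughout,
\[
X=z-w,\qquad m=(z+w)/2 .
\]
Let $\d_D$ be the distance to $\partial D$, and $X_z$ the component of $X$ along the complex
normal at the boundary point closest to $z$. The estimates of \cite{KNO,NT} involve
\[
A_D(z,w)=\frac{|X_z|+|X|^2+|X|\sqrt{\d_D(z)}}{\sqrt{\d_D(z)\d_D(w)}}.
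\]

Let $r$ be a $\mathcal C^{1,1}$ defining function of $D$ on a small ball $W$ about $p$. Write
$\partial r(x)Y=\sum r_{j}(x)Y_j$ and $L_r(x;Y)=\sum r_{j\bar k}(x)Y_j\overline Y_k$, where the
subscripts denote complex derivatives. Set $\d=-r$ and
\begin{gather*}
B=|\partial r(z)X|+|X|^2+|X|\sqrt{\d(z)},\qquad A=\frac{B}{\sqrt{\d(z)\d(w)}},\\
\tau=\tau(z,w)=\bigl(\d(z)+|\partial r(z)X|+|X|^2\bigr)^{1/2}.
\end{gather*}
We have $\d\asymp\d_D$, and $\partial r(z)$ differs by $O(\d(z))$ from its value at the closest
boundary point. Hence $A\asymp A_D$, and a change of $r$ affects $A,B,\tau$ only by
bounded factors. Note that $\tau\to0$ as $z,w\to p$.

We call $p$ \emph{strongly pseudoconvex} if $r$ can be chosen so that $r-c|x|^2$ is
plurisubharmonic near $p$ for some $c>0$. At $\mathcal C^2$-smooth points this is the usual
notion.

For $r\in\mathcal C^2$ define $N_r,S_r\ge0$ by
\begin{gather}
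\label{defN}
N_r(z,w)^2=|\partial r(m)X|^2-\frac{r(z)+r(w)}2\,L_r(m;X)+\frac14L_r(m;X)^2,\\
\notag
S_r(z,w)=\frac{N_r(z,w)}{\sqrt{r(z)r(w)}}.
\end{gather}
We shall see that the right side of \eqref{defN} is positive near a strongly pseudoconvex
point.

\subsection{Invariant quantities.}
Let $\D$ be the unit disc, $\B$ the unit ball, and $k_\D$ the Poincar\'e distance, normalized by
$k_\D(0,\lambda)=\tanh^{-1}|\lambda|$. The Carath\'eodory distance $c_D(z,w)$ is the supremum of
$k_\D(f(z),f(w))$ over $f\in\mathcal O(D,\D)$. The Lempert function $l_D(z,w)$ is the infimum of
$k_\D(\lambda,\mu)$ over $\varphi\in\mathcal O(\D,D)$ with $\varphi(\lambda)=z$, $\varphi(\mu)=w$.
The Kobayashi distance $k_D(z,w)$ is the infimum of the lengths of piecewise $\mathcal C^1$
curves from $z$ to $w$ for the metric
\[
\kappa_D(z;Y)=\inf\{|\alpha|:\ \varphi\in\mathcal O(\D,D),\ \varphi(0)=z,\ \alpha\varphi'(0)=Y\}.
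\]
One has $c_D\le k_D\le l_D$, with equalities on convex domains by Lempert's theorem
\cite{L}.

\subsection{Previous results.}
On bounded strongly pseudoconvex domains, the estimate of Balogh and Bonk \cite{BB} amounts
to $k_D=\log(1+A_D)+O(1)$. Kosi\'nski, Nikolov and \"Okten \cite{KNO} obtained
\begin{equation}\label{old}
\log(1+cA_D)\le k_D\le l_D\le\log(1+CA_D)
\end{equation}
near $\mathcal C^{2,\alpha}$-smooth strongly pseudoconvex points. Equivalently,
$\sinh k_D\asymp\sinh l_D\asymp A_D$.

The main theorem of Nikolov and Thomas \cite{NT} is that \eqref{old} holds near
$\mathcal C^2$-smooth strongly pseudoconvex points. They also prove that the lower bound forces
a $\mathcal C^2$-smooth point to be strongly pseudoconvex, and that $k_D\le\log(1+CA_D)$ near any
$\mathcal C^{1,1}$-smooth point. Their non-semipositive case has since been extended to other
invariant functions by Edigarian and Nikolov \cite{EN}.

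We shall use one comparison result, due to Nikolov \cite[Theorem 1]{N}: if $D$ is a bounded
strongly pseudoconvex domain with $\mathcal C^2$ boundary, then
\begin{equation}\label{nik}
l_D(z,w)-c_D(z,w)\lesssim|X|\bigl(|X|+\sqrt{\d_D(z)\d_D(w)}\bigr).
\end{equation}

\section{Results}

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega\not\equiv0$ on
$[0,\infty)$ with $\omega(0)=0$. Then $\omega(st)\le s\omega(t)$ for $s\ge1$, and
$t\lesssim\omega(t)$ for bounded $t$. After shrinking $W$, every $r\in\mathcal C^2$ satisfies
\begin{equation}\label{mod}
|\nabla^2r(x)-\nabla^2r(y)|\lesssim\omega(|x-y|),\qquad x,y\in W,
\end{equation}
for some modulus $\omega$.

\begin{thm}\label{main}
Let $p$ be a $\mathcal C^2$-smooth strongly pseudoconvex boundary point of a domain $D$, and let
$r$ be any $\mathcal C^2$ defining function satisfying \eqref{mod}. Then near $p$ one has
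$S_r\asymp A_D$ and
\begin{equation}\label{asym}
\sinh k_D(z,w)=\bigl(1+O(\omega(\tau))\bigr)S_r(z,w).
\end{equation}
The same formula holds for $l_D$. It also holds for $c_D$ if $D$ is a bounded strongly
pseudoconvex domain with $\mathcal C^2$ boundary.
\end{thm}

Thus, as $z,w\to p$, the difference of $k_D$ and $\sinh^{-1}S_r$ tends to $0$ and their ratio
tends to $1$. This contains \eqref{old}. For $\mathcal C^{2,\alpha}$ boundaries,
$0<\alpha\le1$, the error is $O(\tau^\alpha)$. For the ball with $r=|x|^2-1$ there is no error.

\begin{prop}\label{rate}
For every modulus $\omega$ there are $D\subset\C^2$, $p$ and $r$ as in Theorem \ref{main}, a
constant $c>0$, and pairs $z,w\to p$ for which $\sinh l_D\le(1-c\,\omega(\tau))S_r$.
\end{prop}

The local formula also yields asymptotics when the points tend to different limits.

\begin{cor}\label{cont}
If $D$ is a bounded strongly pseudoconvex domain with $\mathcal C^2$ boundary, then
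$\sqrt{\d_D(z)\d_D(w)}\,\sinh k_D(z,w)$ extends to a continuous function on
$\overline D\times\overline D$ which vanishes exactly on the diagonal.
\end{cor}

A related result, on the horofunction boundary of such domains, is in \cite{AFGG}.

The quantity $A_D$ is natural for $\mathcal C^{1,1}$ boundaries, so one may ask whether
\eqref{old} extends to them. For the Lempert function it does.

\begin{thm}\label{lip}
Let $p$ be a $\mathcal C^{1,1}$-smooth boundary point of a domain $D$. Then
$l_D\le\log(1+CA_D)$ near $p$ for some $C>0$, and the following are equivalent:

{\rm(i)} $p$ is strongly pseudoconvex;

{\rm(ii)} $l_D\ge\log(1+cA_D)$ near $p$ for some $c>0$;

{\rm(iii)} $k_D\ge c\log(1+A_D)$ near $p$ for some $c>0$.

\noindent If they hold, and $D\cap U$ is biholomorphic to a convex domain for some neighborhood
$U$ of $p$, then \eqref{old} holds near $p$.
\end{thm}

For the Kobayashi distance it does not: the constant in (iii) cannot be moved inside the
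logarithm, and it may have to be arbitrarily small.

\begin{thm}\label{ex}
For every $\theta>0$ there are a bounded domain $D\subset\C^2$ with $\mathcal C^{1,1}$ boundary,
strongly pseudoconvex at every boundary point, and sequences $z_j,w_j\to p\in\partial D$ such
that
\[
A_D(z_j,w_j)\to\infty,\qquad k_D(z_j,w_j)\le\theta\log A_D(z_j,w_j).
\]
\end{thm}

So $\mathcal C^2$ cannot be replaced by $\mathcal C^{1,1}$ in the main theorem of \cite{NT}, nor in
the Balogh--Bonk estimate. We do not know whether $c_D\gtrsim\log(1+A_D)$ on all bounded
$\mathcal C^{1,1}$-smooth strongly pseudoconvex domains.

Theorem \ref{lip} is proved first, in Section \ref{pflip}, since it is used for Theorem
\ref{main} in Section \ref{pfmain}. The remaining statements are proved in Sections
\ref{pfcor} and \ref{pfex}.

\section{Proof of Theorem \ref{lip}}\label{pflip}

We begin with some elementary facts; compare \cite{KNO,NT}.

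\begin{lem}\label{elem}
For $z,w,u\in D$ near $p$:

{\rm(a)} $|\d(z)-\d(w)|\lesssim B\lesssim\tau^2$, and hence $\d(w)\lesssim\tau^2$;

{\rm(b)} $\tau(z,w)\asymp\tau(w,z)$ and $\tau(z,w)\lesssim\tau(z,u)+\tau(w,u)$;

{\rm(c)} $1+A\asymp\tau^2/\sqrt{\d(z)\d(w)}$. In particular, $\tau^2\asymp\d(z)\asymp\d(w)$ if
$A\le1$.
\end{lem}

\begin{proof}
Part (a) follows from Taylor's formula. Part (b) follows from (a) and
\[
|\partial r(z)(z-w)|\le|\partial r(z)(z-u)|+|\partial r(w)(w-u)|+C|z-w||w-u|.
\]
For (c), use (a), $\tau^2\le\d(z)+B$ and $\d(z)\le\sqrt{\d(z)\d(w)}+|\d(z)-\d(w)|$.
\end{proof}

\subsection{The upper bound.}
By Taylor's formula, $r(z+\lambda X)<0$ for $|\lambda|<c\,\d(z)/B$. So $l_D\lesssim A$ when $A$ is
small. By Lemma \ref{elem}(c), it remains to prove that
\begin{equation}\label{up}
e^{l_D(z,w)}\lesssim\tau^2/\sqrt{\d(z)\d(w)}.
\end{equation}
We use one cubic disc with prescribed normal derivatives at two points. Other two-point
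constructions of discs can be found in \cite{NPT,EN}.

Fix $\nu\in\C^n$ with $2\partial r(p)\nu=-1$, and let $M\ge1$. In the next estimates the
constants are independent of $M$, provided that $z,w$ lie in a neighborhood of $p$ depending
on $M$. Put
\[
\varphi(\lambda)=m+\lambda X/2+(1-\lambda^2)(a+b\lambda)\nu,
\]
so that $\varphi(1)=z$ and $\varphi(-1)=w$. Determine $a,b\in\C$ by
\[
\partial r(z)\varphi'(1)=M\tau^2,\qquad \partial r(w)\varphi'(-1)=-M\tau^2.
\]
Since $\varphi'(\pm1)=X/2\mp2(a\pm b)\nu$, we get $a=M\tau^2+O(\tau^2)$ and $b=O(\tau^2)$. For
$|\lambda|\le2$ it follows that
\[
|\varphi'|=O(\tau),\qquad \partial r(\varphi)\varphi''=M\tau^2+O(\tau^2).
\]
Let $u=r\circ\varphi+M\tau^2\Re(1-\lambda^2)$. Then
$\partial u/\partial\lambda=\partial r(\varphi)\varphi'-M\tau^2\lambda$ vanishes at $\pm1$ and has
Lipschitz constant $O(\tau^2)$. Hence, with $C_0\ge1$ independent of $M$,
\[
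u(\lambda)\le-\d(z)+C_0\tau^2|1-\lambda|^2,\qquad u(\lambda)\le-\d(w)+C_0\tau^2|1+\lambda|^2.
\]
Take $M=C_0$ and write $x=\Re\lambda$. As $\Re(1-\lambda^2)=|1-\lambda|^2+2x(1-x)$, we obtain
\[
r(\varphi(\lambda))\le-\d(z)+2M\tau^2x(x-1),
\]
and symmetrically $r(\varphi(\lambda))\le-\d(w)+2M\tau^2x(x+1)$.

Let $\alpha=c\,\d(z)/\tau^2$ and $\beta=c\,\d(w)/\tau^2$, where $c\le1/(4M)$ is so small that
$\alpha,\beta\le1$. Use the first bound for $x\ge0$ and the second for $x\le0$. They show that
$\varphi$ maps the open disc with diameter $[-1-\beta,1+\alpha]$ into $D$. Therefore
\[
l_D(z,w)\le\frac12\log\frac{(2+\alpha)(2+\beta)}{\alpha\beta},
\]
which gives \eqref{up}.

\subsection{Discs near a strongly pseudoconvex point.}
In this subsection and the next, (i) is assumed, and $r-2|x|^2$ is plurisubharmonic on $W$.
The cut-off function in the following proof goes back to Sibony \cite{S}. For the
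localization of the metric, compare \cite[Theorem 2.1]{FR}.

\begin{lem}\label{disc}
Let $U$ be a small neighborhood of $p$. There is $C_1>0$ such that for all
$\varphi\in\mathcal O(\D,D)$ with $z=\varphi(0)$ near $p$:

{\rm(a)} $\varphi(\lambda)\in U$ if $|\lambda|\le1-C_1\d(z)$;

{\rm(b)} if $\varphi(\lambda)\in U$, then
\[
|\varphi(\lambda)-z|^2\lesssim\frac{\d(z)|\lambda|^2}{1-|\lambda|},\qquad
|\partial r(z)(\varphi(\lambda)-z)|\lesssim\frac{\d(z)|\lambda|}{1-|\lambda|}.
\]
\end{lem}

\begin{proof}
Take $R$ with $\B(p,3R)\subset U$, and let $|z-p|<R$. Define
\[
\psi(x)=\max\{r(x)-|x-z|^2,-R^2\}\quad\text{on }D\cap\B(z,2R),
\]
and $\psi=-R^2$ on $D\setminus\B(z,R)$. This is a negative plurisubharmonic function on $D$. For
a small fixed $R'$ and $z$ near $p$, it equals $r-|x-z|^2$ on $D\cap\B(z,2R')$. In particular,
the mean of $|\psi\circ\varphi|$ on each circle about $0$ is at most $\d(z)$.

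Let $\chi$ be smooth, with $\chi(s)=s$ near $0$, $0<\chi(s)\le s$ for $s>0$, and $\chi$ constant
for $s\ge R'^2$. Since $\psi-|x|^2$ is plurisubharmonic on $D\cap\B(z,2R')$, the function
$v=\chi(|x-z|^2)e^{M\psi}$ has plurisubharmonic logarithm on $D$ for a large $M$ independent of
$z$. Moreover $0\le v\le|\psi|$, and $v\ge c>0$ off $\B(z,R')$. The Poisson formula gives
$v(\varphi(\lambda))\le2\d(z)/(1-|\lambda|)$. Thus, for a suitable $C_1$, we have
$\varphi(\lambda)\in\B(z,R')$ when $|\lambda|\le\sigma:=1-C_1\d(z)$. This proves (a).

Put $f(\lambda)=\varphi(\sigma\lambda)-z$ and $g=\partial r(z)f$. On the unit circle, the mean of
$|r(z+f)|+|f|^2$ is at most $\d(z)$. By Taylor's formula, the mean of $|\Re g|$ is $O(\d(z))$.
Since $f(0)=0$ and $g(0)=0$, the Cauchy--Schwarz inequality and the Schwarz integral formula give
\[
|f(\lambda)|^2\le\frac{\d(z)|\lambda|^2}{1-|\lambda|^2},\qquad
|g(\lambda)|\lesssim\frac{\d(z)|\lambda|}{1-|\lambda|}.
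\]
This proves (b) for $1-|\lambda|\ge2C_1\d(z)$. For the other $\lambda$, the right sides in (b) are
bounded below and the left sides are bounded above.
\end{proof}

Letting $\lambda\to0$ in (b), and using (a), we obtain for $z$ near $p$
\begin{gather}
\label{met}
\kappa_D(z;Y)\gtrsim\frac{|\partial r(z)Y|}{\d(z)}+\frac{|Y|}{\sqrt{\d(z)}},\\
\label{locmet}
\kappa_D(z;Y)\ge(1-C_1\d(z))\,\kappa_{D\cap U}(z;Y).
\end{gather}
Also, (b) implies that
\begin{equation}\label{grow}
\tau(z,\varphi(\lambda))^2\lesssim\d(z)e^{2k_\D(0,\lambda)}\quad\text{if }\varphi(\lambda)\in U.
\end{equation}

\subsection{The lower bounds.}
\emph{Proof that {\rm(i)} implies {\rm(ii)}.}
Let $\varphi\in\mathcal O(\D,D)$ satisfy $\varphi(0)=z$, $\varphi(\alpha)=w$, and put
$s=k_\D(0,\alpha)$. We must show that $A\lesssim e^s-1$. After reparametrization, Lemma
\ref{disc} applies at $w$ as well as at $z$.

If $s\le1$, it gives $B\lesssim s\,\d(z)$ and $\d(z)\asymp\d(w)$. So $A\lesssim s$.

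If $s>1$, it suffices to prove $\tau^2\lesssim T:=e^s\sqrt{\d(z)\d(w)}$. This is symmetric in
$z,w$ and trivial for $T\ge1/C_1$, so assume that $\d(z)\le\d(w)$ and $T<1/C_1$. Define $s_1\ge0$
by $\d(z)e^{2s_1}=T$. If $s_1\ge s$, we conclude by \eqref{grow}. Otherwise take
$\lambda\in[0,\alpha]$ with $k_\D(0,\lambda)=s_1$. Then
$1-|\lambda|\ge e^{-2s_1}\ge C_1\d(z)$, so $u=\varphi(\lambda)\in U$. By \eqref{grow},
\[
\tau(z,u)^2\lesssim T,\qquad \tau(w,u)^2\lesssim\d(w)e^{2(s-s_1)}=T,
\]
and Lemma \ref{elem}(b) applies.
\smallskip

\emph{Proof that {\rm(i)} implies {\rm(iii)}.}
Fix a ball $V$ about $p$ such that \eqref{met} holds on $D\cap\overline V$. Let $\gamma$ be a curve
from $z$ to $w$ of $\kappa_D$-length $\ell$, and set $F=\tau(z,\gamma)^2$. While $\gamma$ stays in
$V$, we have $\d(\gamma)+|\gamma-z|^2\lesssim F$, and hence almost everywhere
\[
|F'|\lesssim|\partial r(\gamma)\gamma'|+|\gamma-z||\gamma'|\lesssim F\,\kappa_D(\gamma;\gamma').
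\]
So $F\le\d(z)e^{C\ell}$ up to the first exit from $V$. At an exit point $F\gtrsim1$. Whether or
not there is an exit, $\tau^2\lesssim\d(z)e^{C\ell}$, and likewise $\tau^2\lesssim\d(w)e^{C\ell}$.
Thus $1+A\lesssim e^{C\ell}$, which suffices for $\ell\ge1$.

If $\ell<1$, there is no exit, $\d(z)\asymp\d(w)$, and $\d(\gamma)\lesssim\d(z)$. The bound for $F$
gives $|\partial r(z)X|+|X|^2\lesssim\ell\,\d(z)$, and \eqref{met} gives
$|X|\lesssim\ell\sqrt{\d(z)}$. Hence $A\lesssim\ell$.

\subsection{The converse.}
We adapt the argument of \cite{NT} to the points where $\nabla r$ is differentiable. After a
unitary change of coordinates, take $r=\phi(\Im x_1,x_2,\dots,x_n)-\Re x_1$. Each of (ii) and (iii)
implies $l_D\ge c\log(1+A)$ near $p$.

Let $q\in\partial D$ be a point near $p$ at which $\nabla r$ is differentiable, and let $|Y|=1$,
$\partial r(q)Y=0$. Take $\nu$ with $2\partial r(q)\nu=-1$, put $b=\sum r_{jk}(q)Y_jY_k$, and let
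\[
\varphi(\lambda)=q+\eta\lambda Y+\eta^2(1+b\lambda^2)\nu,\qquad\eta>0.
\]
Uniformly for bounded $\lambda$,
\[
r(\varphi(\lambda))=\eta^2\bigl(-1+L_r(q;Y)|\lambda|^2+o(1)\bigr)\quad\text{as }\eta\to0.
\]
So if $\mu>\max\{L_r(q;Y),0\}$ and $\eta$ is small, $\varphi$ maps $\{|\lambda|<\mu^{-1/2}\}$ into
$D$. Therefore
\[
\tanh^{-1}(|\lambda|\sqrt\mu)\ge
c\log\Bigl(1+\frac{|\varphi(\lambda)-\varphi(0)|}{\sqrt{\d(\varphi(\lambda))}}\Bigr).
\]
Letting $\lambda\to0$ and then $\eta\to0$, we find $\mu\ge c^2$. Thus $L_r(q;Y)\ge c^2$.

The derivatives of $r$ are independent of $\Re x_1$, and its second derivatives are bounded. By
Rademacher's theorem there are thus $c',M>0$ such that, for almost every $x$ near $p$ and all $Y$,
\[
L_r(x;Y)+M|\partial r(x)Y|^2\ge c'|Y|^2.
\]
The $\mathcal C^{1,1}$ defining function $r+Mr^2$ then has Levi form at least $c'|Y|^2/2$ almost
everywhere near $p$, hence also in the sense of distributions. This is (i).

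\subsection{Localization.}
If $\Omega=D\cap U$ is biholomorphic to a convex domain, then $k_\Omega=l_\Omega$, so
$\sinh k_\Omega\asymp A$ by what we have proved. The last assertion of Theorem \ref{lip} therefore
follows from the next lemma. Related localization results are in \cite{N}.

\begin{lem}\label{loc}
Let $p$ be strongly pseudoconvex and $\Omega=D\cap U$ a domain, where $U$ is a neighborhood of
$p$. If $\sinh k_\Omega\asymp A$ near $p$, then $\sinh k_D\ge(1-C\tau^2)\sinh k_\Omega$ near $p$.
\end{lem}

\begin{proof}
Fix a ball $V\Subset U$ about $p$ such that the hypothesis and \eqref{locmet} hold on
$D\cap\overline V$. For $u\in D\cap\overline V$, Lemma \ref{elem} gives
$e^{k_\Omega(z,u)}\gtrsim\tau(z,u)/\sqrt{\d(z)}$, so
\begin{equation}\label{balls}
\d(u)+|u-z|^2\lesssim\d(z)e^{2k_\Omega(z,u)}.
\end{equation}
The same holds with $w$ in place of $z$. Let $k=k_\Omega(z,w)$. Since
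$e^k\lesssim\tau^2/\sqrt{\d(z)\d(w)}$ and $\d(z),\d(w)\lesssim\tau^2$, we can write $k=s_1+s_2$ with
\[
s_1,s_2\ge0,\qquad\d(z)e^{2s_1}\lesssim\tau^2,\qquad\d(w)e^{2s_2}\lesssim\tau^2.
\]

Any curve in $D$ from $z$ to $w$ has non-overlapping initial and final arcs in $V$ of
$\kappa_\Omega$-lengths $s_1$ and $s_2$. This is clear if the curve stays in $V$. If it does not,
apply \eqref{balls} to the first exit and the last entry, recalling that $\tau$ is small. By
\eqref{locmet} and \eqref{balls}, the initial arc has $\kappa_D$-length at least
\[
\int_0^{s_1}\bigl(1-C\d(z)e^{2s}\bigr)\,ds\ge s_1-C'\tau^2\min\{1,s_1\}.
\]
The final arc is treated in the same way. Hence $k-k_D\lesssim\tau^2\min\{1,k\}$. To finish, use
\begin{equation}\label{sinh}
\sinh\bigl(k-\eta\min\{1,k\}\bigr)\ge(1-2\eta)\sinh k,\qquad0\le\eta\le1,
\end{equation}
which follows from $\min\{1,k\}\cosh k\le2\sinh k$.
\end{proof}

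\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Quadrics.}
Let $h(x)=P(x,x)$, where $P(x,y)=\overline{P(y,x)}$ is complex affine in $x$. Expanding at $m$
gives $h(z)-h(w)=2\Re\partial h(m)X$ and
\[
P(z,w)=\tfrac12\bigl(h(z)+h(w)-L_h(m;X)\bigr)+i\Im\partial h(m)X.
\]
Hence $N_h^2=|P(z,w)|^2-h(z)h(w)$. If $h,\tilde h$ are two such functions and
$h\circ T=|j|^2\tilde h$ with $T$ and $j$ holomorphic, polarization gives
\begin{equation}\label{cov}
N_h(Tz,Tw)=|j(z)j(w)|\,N_{\tilde h}(z,w).
\end{equation}

Put $\rho_0(y)=|y|^2-1$ and $N_0=N_{\rho_0}$. If $y_0$ is the point closest to the origin on the
complex line through $z$ and $w$, then $N_0^2=|X|^2(1-|y_0|^2)$. The classical formula for the
distance in a ball reads
\begin{equation}\label{ball}
\sinh^2k_{R\B}(z,w)=\frac{|X|^2(R^2-|y_0|^2)}{(R^2-|z|^2)(R^2-|w|^2)}.
\end{equation}

\subsection{Perturbations of the ball.}
The point of the next statement is that it is uniform up to the boundary.

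\begin{prop}\label{pert}
Fix $c_0\in(0,1)$. Let $\rho=\rho_0+E$, where $\|E\|_{\mathcal C^2(2\B)}\le\eps$ and $\eps$ is small
enough. Let $G=\{y\in2\B:\rho(y)<0\}$, and let $z,w\in G$ satisfy $\max\{|X|,1-|z|\}\ge c_0$. Then
$N_0(z,w)\asymp|X|$, and both $\sinh c_G(z,w)$ and $\sinh l_G(z,w)$ equal
\[
(1+O(\eps))\frac{N_0(z,w)}{\sqrt{\rho(z)\rho(w)}}.
\]
The constants depend only on $c_0$ and $n$.
\end{prop}

\begin{proof}
We have $|y_0|\le\min\{|z|,|m|\}$ and $|m|^2\le1+\eps-|X|^2/4$. So $|y_0|\le1-c$, and
$N_0\asymp|X|$. If $|X|<c_0/2$, then $|z|,|w|\le1-c_0/2$, and the result follows from
$(1-\eps)\B\subset G\subset(1+\eps)\B$ and \eqref{ball}. Assume from now on that $|X|\ge c_0/2$.
\smallskip

\emph{Step 1: normalization.}
An automorphism $T$ of $\B$ satisfies $\rho_0\circ T=|j|^2\rho_0$ with $j$ holomorphic and
zero-free. If $T$ ranges over a compact family, then $|j|^{-2}\rho\circ T$ is $O(\eps)$-close to
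$\rho_0$ in $\mathcal C^2$ on a fixed ball containing $\overline\B$. By \eqref{cov}, we may make such
changes of variable without altering the claim.

Moving $y_0$ to $0$ and rotating, we put $z,w$ on the $y_1$-axis, with $|z_1-w_1|\gtrsim1$. Some
curve $\alpha(|\lambda|^2+1)=2\Re(\bar\beta\lambda)$, with $(\alpha,\beta)\in\R\times\C$ nonzero,
passes through $z_1$ and $w_1$. It is either a line through $0$, or a circle of radius
$R\gtrsim1$ orthogonal to $\partial\D$. In the second case it contains a point of absolute value
$\sqrt{1+R^2}-R\le1-c$. Moving that point to $0$ and rotating, we make $z_1$ and $w_1$ real.

Finally, a real affine change of $y_1$, which is $O(\eps)$-close to the identity, makes
$\rho(\pm e_1)=0$, where $e_1=(1,0,\dots,0)$. It changes $N_0=|z_1-w_1|$ by a factor
$1+O(\eps)$.

Now $\rho(xe_1)=(1+O(\eps))(x^2-1)$ for $x\in[-1,1]$, and $z_1,w_1\in(-1,1)$. Since
$k_\D(z_1,w_1)\gtrsim1$, it suffices to prove
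\begin{equation}\label{goal}
k_\D(z_1,w_1)-C\eps\le c_G(z,w),\qquad l_G(z,w)\le k_\D(z_1,w_1)+C\eps.
\end{equation}

\emph{Step 2: a holomorphic function.}
Write $y=(y_1,y')$, $y_1=x+it$, and $\mu=\min_\pm|y\mp e_1|^2$. The affine functions
\[
\ell_\pm(y)=\partial\rho(\pm e_1)(\pm e_1-y)
\]
are $O(\eps)$-close to $1\mp y_1$. Choose an affine function $u(y_1)=1+O(\eps)$ such that
\[
u(1)\overline{\ell_-(e_1)}=2,\qquad u(-1)\ell_+(-e_1)=2,
\]
and put $g=u\ell_+\overline{\ell_-}$. Then $g$ is $O(\eps)$-close in $\mathcal C^2$ to
$1-|y_1|^2-2it$. At $\pm e_1$ we have $g=0$ and $d\Re g=-d\rho$. So $\Re g+\rho-|y'|^2$ has
$\mathcal C^2$ norm $O(\eps)$, and it vanishes at $\pm e_1$ together with its differential. With
$Q=|\rho|+|y'|^2$, it follows that on $G$
\[
\Re g=Q+O(\eps\mu),\qquad\Im g=-2t+O(\eps\sqrt\mu).
\]
Also, on $G$ we have $1-x^2=Q+t^2+O(\eps\sqrt\mu)$ and $\mu\le(1-x^2)^2+t^2+|y'|^2$. Hence
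$\mu\lesssim Q+t^2$.

For $K>0$ with $K\eps\le1/4$, these estimates give on $G$
\begin{align*}
\Re\bigl((1+K\eps y_1)g\bigr)&=(1+K\eps x)\Re g-K\eps t\Im g\\
&\ge Q/2+2K\eps t^2-C_2\eps(Q+t^2),
\end{align*}
where $C_2$ is independent of $K$. For $K=C_2$ and small $\eps$ this is positive. Therefore
$\ell_-$ has no zero in $G$, and
\[
f=(1+K\eps y_1)\,u\,\ell_+/\ell_-
\]
maps $G$ holomorphically into the right half-plane. So
$c_G(z,w)\ge\frac12\bigl|\log|f(z)/f(w)|\bigr|$. Since
$|f(xe_1)|=(1+O(\eps))(1-x)/(1+x)$ for $x\in(-1,1)$, the first inequality in \eqref{goal} follows.
\smallskip

\emph{Step 3: a disc.}
Let $\rho_1(\lambda)=\rho(\lambda e_1)$. Choose $\alpha,\beta=O(\eps)$ so that
$\psi_0(\lambda)=\lambda+(1-\lambda^2)(\alpha+\beta\lambda)$ satisfies
$\partial\rho_1(\pm1)\psi_0'(\pm1)=\pm1$. The function $\rho_1\circ\psi_0-|\lambda|^2+1$ is $O(\eps)$
in $\mathcal C^2$ and vanishes at $\pm1$ with its differential. Thus, on a fixed neighborhood of
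$\overline\D$,
\[
\rho_1(\psi_0(\lambda))=|\lambda|^2-1+O(\eps|1-\lambda^2|^2).
\]
Put $\psi_1(\lambda)=\lambda(1-K\eps(1-\lambda^2))$, with a new constant $K$. For $|\lambda|=1$ and
$K\eps$ small,
\[
|\psi_1|^2=1-K\eps(1-K\eps)|1-\lambda^2|^2,\qquad|1-\psi_1^2|\lesssim|1-\lambda^2|.
\]
So for a large fixed $K$ and small $\eps$, the map $\psi=\psi_0\circ\psi_1$ satisfies
$\rho_1\circ\psi<0$ on $\partial\D\setminus\{\pm1\}$. Since $\rho_1$ is subharmonic, $\psi e_1$ maps
$\D$ into $G$.

The polynomial $\psi$ is $O(\eps)$-close to the identity and fixes $\pm1$. Hence it has an inverse
near $[-1,1]$ with derivative $1+O(\eps)$, and $|\psi^{-1}(x)-x|\lesssim\eps(1-|x|)$. For
$x\in(-1,1)$ we get $\psi^{-1}(x)\in\D$ and $k_\D(\psi^{-1}(x),x)\lesssim\eps$. This gives the second
inequality in \eqref{goal}.
\end{proof}

\subsection{Scaling.}
We use the scaling method. As in \cite{KNO}, the rescaled domain is close to the ball in the
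Hausdorff sense, and in $\mathcal C^2$ away from one point. Here the scale is $\tau=\tau(z,w)$, and
we need both errors to be $O(\eps)$, where
\[
\eps=\omega(\tau)\gtrsim\tau.
\]

Let $q$ be the boundary point closest to $z$. Choose a linear map $\Lambda_q:\C^n\to\C^{n-1}$ which
vanishes on the complex normal at $q$ and satisfies $|\Lambda_qY|^2=L_r(q;Y)$ when
$\partial r(q)Y=0$. Define $\xi=\Phi_q(x)$ by
\[
\xi_1=-2\partial r(q)(x-q)-\sum r_{jk}(q)(x-q)_j(x-q)_k,\qquad\xi'=\Lambda_q(x-q).
\]
If $U$ is a small ball about $p$, then $\Omega=D\cap U$ is connected. Moreover, uniformly for $q$
near $p$, the map $\Phi_q$ is biholomorphic and bi-Lipschitz on $U$, and $\Phi_q(U)$ contains a fixed
ball about $0$. By Taylor's formula and \eqref{mod},
\begin{equation}\label{taylor}
r\circ\Phi_q^{-1}(\xi)=-\Re\xi_1+|\xi'|^2+H(\xi)+R(\xi).
\end{equation}
Here $H$ is a Hermitian form with bounded coefficients which vanishes on $\{\xi_1=0\}$, and
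$|\nabla^kR|\lesssim|\xi|^{2-k}\omega(|\xi|)$ for $k=0,1,2$. With $\|\xi\|=|\xi_1|^{1/2}+|\xi'|$, we get
$|H+R|\lesssim\|\xi\|^2\omega(\|\xi\|)$. We fix $U$ so small that
$|H+R|\le(|\xi_1|+|\xi'|^2)/4$ on $\Phi_q(U)$.

Now set
\[
\zeta=\Theta(x)=(\xi_1/\tau^2,\xi'/\tau),\qquad
\varrho=\tau^{-2}r\circ\Theta^{-1}=\varrho_0+E_1,
\]
where $\varrho_0(\zeta)=-\Re\zeta_1+|\zeta'|^2$. Any fixed bounded set lies in $\Theta(U)$ for small
$\tau$, and by \eqref{taylor} the $\mathcal C^2$ norm of $E_1$ on it is $O(\eps)$. On all of
$\Theta(U)$, the concavity of $\omega$ gives $|E_1|\lesssim\eps(1+\|\zeta\|)^3$. Consequently, at
points of $\Theta(U)$,
\begin{equation}\label{far}
|\zeta'|^2\le2|\zeta_1|,\ \ \Re\zeta_1\ge-|\zeta_1|/4
\quad\Longrightarrow\quad|E_1(\zeta)|\lesssim\eps|1+\zeta_1|^2.
\end{equation}
By the choice of $U$, the two conditions on the left hold on $\Theta(\Omega)$.

Apply the Cayley map
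\[
y=\Gamma(\zeta)=\Bigl(\frac{1-\zeta_1}{1+\zeta_1},\frac{2\zeta'}{1+\zeta_1}\Bigr),\qquad
\rho_0(y)=\frac{4\varrho_0(\zeta)}{|1+\zeta_1|^2}=|1+y_1|^2\varrho_0(\zeta).
\]
Put $G=\Gamma(\Theta(\Omega))$ and $\rho(y)=|1+y_1|^2\varrho(\zeta)$. We claim that, for a large
constant $C_3$,
\begin{equation}\label{haus}
\{\rho_0<-C_3\eps\}\subset G\subset\{\rho_0<C_3\eps\}.
\end{equation}
The second inclusion follows from \eqref{far}. For the first, let $\rho_0(y)<-C_3\eps$. Then
\[
\Re\zeta_1>|\zeta'|^2+C_3\eps|1+\zeta_1|^2/4.
\]
So $|\zeta_1|\lesssim1/\eps$, and $|\xi'|^2\le|\xi_1|\lesssim\tau$. Hence $\zeta\in\Theta(U)$, and
\eqref{far} gives $\varrho(\zeta)<0$.

Let $\hat z=\Theta(z)$, $\hat w=\Theta(w)$, $\tilde z=\Gamma(\hat z)$ and $\tilde w=\Gamma(\hat w)$. Since
$|z-q|\lesssim\tau^2$, $|w-q|\lesssim\tau$ and $|\partial r(q)(w-q)|\lesssim\tau^2$, the points
$\hat z,\hat w$ are bounded. So $|1+\tilde z_1|$ and $|1+\tilde w_1|$ are at least $3c_1$ for some
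constant $c_1>0$.

On $2\B\cap\{|1+y_1|>c_1/2\}$ the variable $\zeta$ is bounded. There $G$ is defined by $\rho<0$, and
$E=\rho-\rho_0$ is $O(\eps)$ in $\mathcal C^2$. Increase $C_3$ so that $|E|\le C_3\eps$ on this set. Fix
a smooth function $0\le\chi\le1$ equal to $0$ for $|1+y_1|\le c_1$ and to $1$ for
$|1+y_1|\ge2c_1$. Define
\[
\rho_\pm=\rho_0+\chi E\mp(1-\chi)C_3\eps,\qquad G_\pm=\{y\in2\B:\rho_\pm(y)<0\}.
\]
Where $\chi>0$ we have $\rho_+\le\rho\le\rho_-$. Together with \eqref{haus}, this gives
\begin{equation}\label{sand}
G_-\subset G\subset G_+.
\end{equation}
Both $\rho_\pm$ are $O(\eps)$-close to $\rho_0$ in $\mathcal C^2(2\B)$, and they agree with $\rho$ at
$\tilde z$ and $\tilde w$.

\subsection{End of the proof.}
Put $\hat X=\hat z-\hat w$ and $\hat m=(\hat z+\hat w)/2$. Then $|\hat X|\asymp|\tilde z-\tilde w|$ and
$|X|\lesssim\tau|\hat X|$. As $\Theta$ is quadratic, $d\Theta(m)X=\hat X$. The point $\Theta(m)$ is
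bounded and differs from $\hat m$ only in the first coordinate, on which $\partial\varrho_0$ does not
depend. From $r=\tau^2\varrho\circ\Theta$ we therefore get
\begin{equation}\label{three}
\begin{aligned}
\tau^{-2}\partial r(m)X&=\partial\varrho_0(\hat m)\hat X+O(\eps|\hat X|),\\
\tau^{-2}L_r(m;X)&=|\hat X'|^2+O(\eps|\hat X|^2),\\
\tau^{-2}(r(z)+r(w))&=\varrho_0(\hat z)+\varrho_0(\hat w)+O(\eps).
\end{aligned}
\end{equation}

We check the hypothesis of Proposition \ref{pert}. If $\d(z)\ge\tau^2/2$, then
$|\rho(\tilde z)|\gtrsim1$, so $1-|\tilde z|\gtrsim1$. Otherwise, by \eqref{three},
\[
\tau^2/2\le|\partial r(z)X|+|X|^2\lesssim|\partial r(m)X|+|X|^2\lesssim\tau^2|\hat X|,
\]
so $|\tilde z-\tilde w|\gtrsim1$. Thus Proposition \ref{pert} applies to $G_\pm$. By \eqref{sand},
both $\sinh c_\Omega(z,w)$ and $\sinh l_\Omega(z,w)$ equal
\[
(1+O(\eps))\frac{N_0(\tilde z,\tilde w)}{\sqrt{\rho(\tilde z)\rho(\tilde w)}}
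=(1+O(\eps))\frac{\tau^2N_{\varrho_0}(\hat z,\hat w)}{\sqrt{r(z)r(w)}},
\]
where we used \eqref{cov}. The same proposition gives $N_{\varrho_0}(\hat z,\hat w)\asymp|\hat X|$. So
by \eqref{three},
\[
\tau^{-4}N_r(z,w)^2=N_{\varrho_0}(\hat z,\hat w)^2+O(\eps|\hat X|^2)
=(1+O(\eps))N_{\varrho_0}(\hat z,\hat w)^2.
\]
This proves that $N_r^2>0$, and that \eqref{asym} holds for $c_\Omega$, $l_\Omega$, and hence
$k_\Omega$.

Theorem \ref{lip}, applied to $\Omega$, now gives
$S_r\asymp\sinh k_\Omega\asymp\sinh l_\Omega\asymp A$. Since $k_D\le l_D\le l_\Omega$, Lemma \ref{loc}
yields \eqref{asym} for $k_D$ and $l_D$.

Finally, let $D$ be bounded and strongly pseudoconvex with $\mathcal C^2$ boundary. By \eqref{nik} and
Lemma \ref{elem},
\[
l_D-c_D\lesssim B\lesssim\tau^2\min\{1,A\}\asymp\tau^2\min\{1,l_D\}.
\]
So \eqref{asym} holds for $c_D$, by \eqref{sinh}.\qed

\section{Proofs of Proposition \ref{rate} and Corollary \ref{cont}}\label{pfcor}

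\begin{proof}[Proof of Proposition \ref{rate}]
Let $f(s)=\int_0^s(s-u)\omega(u)\,du$. By concavity, $f(s)\ge s^2\omega(s)/6$. Define $D$ near
$p=0$ by
\[
r(x)=-\Re x_1+|x_2|^2-f(|x_2|).
\]
With $s=|x_2|$ and $e=x_2/s\in\R^2$, the Hessian of $f(|x_2|)$ is
\[
\omega(s)\,e\otimes e+\Bigl(\int_0^1\omega(us)\,du\Bigr)(I-e\otimes e).
\]
Both coefficients have modulus $\omega$ and are at most $\omega(s)$. Since
$\omega(s)\min\{1,t/s\}\le\omega(t)$, condition \eqref{mod} holds.

For small $s$ put $h=s^2-f(s)$, $z=(h,0)$ and $w=(h,t)$, $t>0$. The disc
$\{h\}\times s\D$ lies in $D$, so $l_D(z,w)\le\tanh^{-1}(t/s)$. As $t\to0$, we have
$S_r(z,w)/t\to1/\sqrt h$ and $\tau\to\sqrt h<s$. Hence
\[
\limsup_{t\to0}\frac{\sinh l_D(z,w)}{S_r(z,w)}\le\frac{\sqrt h}{s}\le1-\frac{\omega(s)}{12}.
\]
It remains to let $s\to0$, choosing $t$ small enough for each $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
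Put $K(z,w)=k_D(z,w)+\frac12\log(\d_D(z)\d_D(w))$. Fix $p\in\partial D$ and a small $s>0$, and let
$\Sigma=\{u\in D:|u-p|=s\}$. If $|z-p|<s<|w-p|$, then
\[
k_D(z,w)=\inf_{u\in\Sigma}\bigl(k_D(z,u)+k_D(u,w)\bigr),
\]
because $k_D$ is a length distance. For $u\in\Sigma$ and $z$ near $p$, we have
$\tau(z,u)\lesssim\sqrt s$ and $N_r(z,u)\asymp B(z,u)\gtrsim s^2$. The function $N_r^2$ is continuous on
$W\times W$. So Theorem \ref{main} gives, as $z\to p$ and uniformly in $u\in\Sigma$,
\[
k_D(z,u)+\tfrac12\log\d(z)=\log\frac{2N_r(p,u)}{\sqrt{\d(u)}}+O(\omega(\sqrt s))+o(1).
\]
Also $\d(z)/\d_D(z)\to|\nabla r(p)|$. Since $s$ is arbitrary, $K(z,w)-K(z',w)\to0$ as $z,z'\to p$,
uniformly for $w$ away from $p$. This also holds for $p\in D$, by the triangle inequality.

By symmetry and Cauchy's criterion, $K$ extends to a finite continuous function on
$\overline D\times\overline D$ minus the diagonal. The function in the statement equals
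$\frac12(e^K-\d_D(z)\d_D(w)e^{-K})$, so it is continuous and positive off the diagonal. It tends to
$0$ at the diagonal, since near boundary points it is $O(B)$.
\end{proof}

\section{Proof of Theorem \ref{ex}}\label{pfex}

We perturb a ball by subharmonic terms with deep minima at a geometric sequence of scales. Each
minimum provides a short chain of discs from one scale to the next. Subharmonic weights on a
sequence of scales were used earlier to study the Kobayashi metric in the normal direction on
weakly pseudoconvex domains; see \cite{FL}.

Fix $R\ge2$ with $2/\log R<\theta$. Choose $\eta>0$ with $25+\log\eta\le-800R^2$, and set
\[
\psi(\lambda)=\log\frac{|1-\lambda^3|^2+\eta}{1+\eta},\qquad
\phi(\lambda)=|\lambda|^2+\sum_{j\ge J}R^{-2j}\psi(R^j\lambda).
\]
The function $\psi$ is smooth and subharmonic, $\psi(0)=0$, its gradient is bounded, and
$|\nabla^2\psi|\le C_\eta\min\{|\lambda|,|\lambda|^{-2}\}$. So the series converges locally in
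$\mathcal C^1$, and its partial sums have uniformly bounded second derivatives. Thus
$\phi\in\mathcal C^{1,1}$, and $\phi-|\lambda|^2$ is subharmonic, vanishes at $0$, and has gradient
$O(R^{-J})$. Let
\[
r(x)=|x_1|^2-\Re x_1+\phi(x_2),\qquad D=\{r<0\},\qquad p=0.
\]
For large $J$, the set $D$ is a bounded domain, star-shaped about $(1/2,0)$, and $dr\ne0$ on
$\partial D$. The function $r-|x|^2$ is plurisubharmonic, so every boundary point is strongly
pseudoconvex.

With $s=|\lambda|$ we have $\psi(\lambda)\le2\log(1+s^3)\le6s^2\min\{s,1/s\}$. Summing two geometric
series gives $\phi(\lambda)\le25|\lambda|^2$. Since $\psi(1)<\log\eta$, we also have
\[
\phi(R^{-j})\le(25+\log\eta)R^{-2j}\le-800R^{2-2j},\qquad j\ge J.
\]

Let $j$ be large, $\sigma=R^{-j}$, $h_j=200R^{-2j}$ and $z_j=(h_j,0)$. The two bounds for $\phi$ show
that $D$ contains the discs
\[
\{h_j\}\times2\sigma\D,\qquad 2h_{j-1}\D\times\{\sigma\},\qquad\{h_{j-1}\}\times2\sigma\D.
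\]
In this order, they join consecutive points of the chain
\[
z_j,\qquad(h_j,\sigma),\qquad(h_{j-1},\sigma),\qquad z_{j-1}.
\]
Each step has length at most $\tanh^{-1}\frac12$, so $k_D(z_j,z_{j-1})<2$. For $w_j=z_{2j}$ we
conclude that $k_D(z_j,w_j)\le2j$.

On the other hand, $\d(z_j)\asymp|\partial r(z_j)(z_j-w_j)|\asymp R^{-2j}$ and
$\d(w_j)\asymp R^{-4j}$. Hence $A_D(z_j,w_j)\asymp R^j$, and
\[
\limsup_{j\to\infty}\frac{k_D(z_j,w_j)}{\log A_D(z_j,w_j)}\le\frac2{\log R}<\theta.
\]
Discarding finitely many terms completes the proof.\qed

\end{document}
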